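\documentclass[11pt]{article}
\usepackage{jheppub}
\def\tr{\,\textrm{tr}\,}
\def\MeV{\,\textrm{MeV}}
\def\GeV{\,\textrm{GeV}}
\def\qq{\langle\bar q q\rangle}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cI{\mathcal{I}}
\def\cT{\mathcal{T}}

\title{An exchange symmetry and the $b_1$ sector of hard wall AdS/QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We revisit the hard wall model of QCD extended by a two-form field dual to
$\bar q\sigma^{\mu\nu}q$. The best existing fit of this model misses the ratio of the $b_1$ and $\rho$
tensor decay constants by a factor of thirteen, and the $D/S$ ratio in $b_1\to\omega\pi$ by nearly a
factor of two. We show that the version matched to perturbative QCD violates positivity at any
realistic quark condensate, and we repair it by completing a square in the action and adding a
coupling of Wess--Zumino type. The quadratic action then has a symmetry which exchanges the gauge
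field with the two-form. For any condensate the spectrum is real and free of ghosts, and every $\rho$
state has tensor and vector couplings in the ratio $\pm1/\sqrt2$. The magnetic susceptibility is
obtained in closed form. With seven parameters, the model reproduces thirteen observables of the
$\pi$, $\rho$, $\rho'$, $a_1$ and $b_1$ with an rms error of $4.6\%$, compared with $29\%$ for the
previous nine-parameter fit. The radial excitations are too heavy, and are described less well than
before.}

\begin{document}
\maketitle

\section{Introduction}

The hard wall model \cite{EKSS,DRP} describes the lightest mesons using five-dimensional fields dual to
the flavor currents and to $\bar qq$. One quark bilinear of dimension three is missing from this list:
the tensor $O^T_{\mu\nu}=\bar q\sigma_{\mu\nu}q$. This operator creates the $b_1$, which is as light
as the $a_1$, and it also couples strongly to the $\rho$. Its dual two-form was introduced in
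\cite{CCD}. A first order action, and a term mixing the two-form with the gauge field, were given in
\cite{DHR1}.

Two strategies have been used to fix the new couplings. Alvares, Hoyos and Karch \cite{AHK} matched
them to the short-distance correlators of QCD. The matching is consistent, but the spectrum disagrees
with experiment, and the magnetic susceptibility found with these couplings in \cite{GKKV} is far too
small. Domokos, Harvey and Royston \cite{DHR2} left the couplings and scaling dimensions free. Their
global fit, to our knowledge still the best available, describes the $\rho$ masses well but fails in
the $b_1$ sector. It gives $f_{b_1}=3177\MeV$ against a lattice value of $236\pm23\MeV$, and
$D/S=0.15$ against $0.277\pm0.027$. The fit also assigns $O^T$ a dimension of $4.44$, which was
taken as evidence against matching to perturbation theory.

We argue here that the matching is not at fault. The QCD condensate calls for strong mixing between
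the vector and tensor fields, and the action of \cite{AHK,DHR2} cannot support it: the gauge
kinetic term changes sign before the wall is reached. A small change in the action removes this
problem. It also makes the mixing exactly solvable, because the two fields then enter the quadratic
action symmetrically.

Parts of the resulting picture have appeared elsewhere. That a free two-form of dimension three obeys the
radial equation of a gauge field was noticed in \cite{CCD,AHK}. In a Nambu--Jona-Lasinio model,
Chizhov \cite{Chizhov} found a mixing linear in momentum, and showed that the ansatz of maximal mixing
gives tensor-to-vector ratios $\pm1/\sqrt2$ for the $\rho$ and $\rho'$. Cat\`a and Mateu \cite{CM}
argued for this ratio for highly excited states at large $N_c$, and conjectured it for the whole tower.
What is new here is a holographic model in which the ratio is exact for every state and any
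condensate, together with the improved description of the data that follows.

The paper is organized as follows. Section \ref{sec:setup} presents the model. In Section
\ref{sec:comp} we exhibit the symmetry and derive the two-point functions, spectrum and three-point
couplings. We compare with data in Section \ref{sec:results} and conclude in Section
\ref{sec:conc}. The appendices contain the details of the reduction to four dimensions, and the series
from which all of our numbers are obtained.

\section{Model set-up}\label{sec:setup}

\subsection{Background and fields}

We take two flavors and set the AdS radius to one, so that
\begin{equation}
ds^2=z^{-2}(\eta_{\mu\nu}dx^\mu dx^\nu-dz^2)~,\qquad \varepsilon<z<z_0~,\qquad\varepsilon\to0~.
\end{equation}
The fields are the $U(2)_L\times U(2)_R$ gauge fields $A_{L,R}=V\pm A$, a bifundamental scalar $X$, and a
bifundamental two-form $b=h+iw$, with $h$ and $w$ Hermitian. A bar denotes Hermitian conjugation,
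$DX=dX-iA_LX+iXA_R$, and $\tr t^at^b=\frac12\delta^{ab}$. We write $F_{L,R}=F_V\pm F_A$. The scalar
has the vacuum profile
\begin{equation}\label{vev}
X=v(z)\mathbf 1~,\qquad v=m_qz+\sigma z^3~.
\end{equation}
All operators keep their canonical dimension three. Unless stated otherwise we work in the chiral limit,
$m_q=0$.

\subsection{Action}

Chiral symmetry breaking reaches the two-form through the bifundamental combination
\begin{equation}
G=F_LX+XF_R~,\qquad DG=F_L\wedge DX+DX\wedge F_R~.
\end{equation}
Our action is $S=g_5^{-2}(S_{\rm hw}+S_b+S_{\rm int}+S_{\rm wall})$, where
\begin{align}
S_{\rm hw}&=\int d^5x\sqrt g\tr\Big\{\tfrac32\big(|DX|^2+3|X|^2\big)-\tfrac14\big(F_L^2+F_R^2\big)\Big\}~,\\
S_b&=\int\tr\Big\{\tfrac i2\,\bar b\wedge Db+i\lambda_2\,\bar b\wedge DG+{\rm h.c.}\Big\}
-\tfrac12\int d^5x\sqrt g\tr|b-\lambda_1G|^2\nonumber\\
&\quad-\tfrac14\int d^4x\tr\bar b_{\mu\nu}b^{\mu\nu}\Big|_\varepsilon^{z_0}~.\label{Sb}
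\end{align}
Here $|b|^2=\bar b_{MN}b^{MN}$, and the last term is the boundary term of \cite{AF,DHR1}. We suppress
the Chern--Simons term, which does not contribute to anything we compute. The normalization of
$S_{\rm hw}$ is the one that matches the vector and scalar correlators of QCD \cite{EKSS,CCW}. It gives
\begin{equation}\label{cond}
g_5^2=\frac{12\pi^2}{N_c}~,\qquad \qq=-\frac{N_c}{2\pi^2}\,\sigma\quad\textrm{per flavor.}
\end{equation}

The cross term in $|b-\lambda_1G|^2$ is the mixing term of \cite{DHR1,AHK,DHR2}, called $g_1$ in
\cite{DHR2}. Two things in \eqref{Sb} are new. The first is that we keep the term $\lambda_1^2|G|^2$
that completes the square. The second is the metric-independent coupling $\lambda_2$. We do not include
the coupling $g_2$ of \cite{DHR2}. It will be convenient to define
\begin{equation}
\theta_i(z)=2\lambda_iv(z)~,\qquad\theta=\theta_1+\theta_2~,\qquad\beta=\theta_1(z_0)~.
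\end{equation}

\subsection{Interaction terms}

Two further bulk terms affect only three-point and higher couplings:
\begin{align}
S_{\rm int}&=i\lambda_3\int d^5x\sqrt g\tr\Big\{\bar b^M{}_NF_L{}^N{}_P\,b^P{}_M+b^M{}_NF_R{}^N{}_P\,\bar b^P{}_M\Big\}\nonumber\\
&\quad+\lambda_4\int\tr\Big\{\bar b\wedge DX\wedge D\bar X\wedge DX+{\rm h.c.}\Big\}~.
\end{align}
The first is the $g_3$ term of \cite{DHR2}. The second is the only other five-form linear in $b$ that can
be built from $F_{L,R}$ and $DX$ alone. As is common in hard wall models, we also allow terms on the
wall,
\begin{equation}
S_{\rm wall}=\frac1{v(z_0)^2}\int d^4x\tr\Big\{\frac{\kappa}{4z_0^2}|D_\mu X|^2-\frac\gamma8\big|(F_LX-XF_R)_{\mu\nu}\big|^2\Big\}\Big|_{z_0}~,
\end{equation}
with indices contracted by $\eta_{\mu\nu}$. At quadratic order these involve only the axial field. Since
$g_5^{-2}\propto N_c$ multiplies the whole action, $\lambda_i$, $\kappa$ and $\gamma$ are all of order
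$N_c^0$.

\subsection{Gauge fixing}

As in \cite{DHR2}, we gauge away the phase of $X$, freeze its modulus, and set $V_z=0$. Then
$DX=dv-2ivA$ and $G=2vF_V$ exactly. The pion resides in $A_M$, and the boundary values of $V$ and $A$
form a flat connection built from the pion field.

\section{Computational techniques}\label{sec:comp}

\subsection{Equations of motion and boundary conditions}

Consider a transverse 4d one-form $\omega$ with momentum $k=\sqrt{k^2}$. The $1^{--}$ sector contains
two independent radial functions, $V(z)$ and $U(z)$, which appear as
\begin{equation}\label{ansatz}
V_\mu=V(z)\,\omega_\mu~,\qquad w=-\frac{U(z)}{kz}*d\omega~.
\end{equation}
All components of $h$ are auxiliary. In Appendix \ref{app:aux} we eliminate them and find, for each
Fourier mode and polarization,
\begin{equation}\label{S2}
g_5^2S^{(2)}=\frac12\int_0^{z_0}\frac{dz}z\Big[k^2(U^2+V^2)-U'^2-V'^2+2k\theta'UV\Big]-\frac{k\beta}{z_0}\,UV\Big|_{z_0}~.
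\end{equation}
This action is invariant under $U\leftrightarrow V$. The symmetry acts nonlocally in four dimensions,
since $k$ appears in \eqref{ansatz}. It holds for any profile $v(z)$ and any size of the couplings.

The combinations $(V\pm U)/\sqrt2$ therefore decouple. Both are governed by the single equation
\begin{equation}\label{master}
z\Big(\frac{y'}z\Big)'+\big(k^2+k\theta'\big)y=0~,\qquad y'(z_0)=-k\beta\,y(z_0)~,
\end{equation}
evaluated at $+k$ for $V+U$ and at $-k$ for $V-U$. Note that the bulk equation sees only
$\lambda_1+\lambda_2$. The way this sum is divided matters only at the wall.

The $1^{+-}$ sector does not couple to $F_V$. It is described by \eqref{master} with $\theta=\beta=0$.
Finally, the transverse axial field obeys
\begin{equation}\label{axial}
z\Big(\frac{y'}z\Big)'+\Big(k^2-\frac{6v^2}{z^2}\Big)y=0~,\qquad y'(z_0)=\Big(\gamma k^2z_0-\frac\kappa{z_0}\Big)y(z_0)~.
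\end{equation}

\subsection{Two-point functions and UV matching}

We couple sources to the quark bilinears through
$V^{0,a}_\mu J^{a\,\mu}+\frac12\cT^a_{\mu\nu}O^{T,a\,\mu\nu}$. For $V^0=V(0)\,\omega$ and
$\cT=t\,d\omega$, the generating functional defines three correlators,
\begin{equation}\label{gen}
\tfrac12\Big[k^2\Pi^{VV}V(0)^2+2k^2\Pi^{VT}V(0)\,t+k^4\Pi^{TT}t^2\Big]~.
\end{equation}
In the conventions of \cite{DHR1,DHR2} their poles are
\begin{equation}\label{poles}
\Pi^{VV}\sim\frac{f_n^2}{m_n^2-k^2}~,\qquad
\Pi^{VT}\sim\frac1{\sqrt2}\frac{m_nf_nf_n^T}{m_n^2-k^2}~,\qquad
\Pi^{TT}\sim\frac12\frac{(f_n^T)^2}{m_n^2-k^2}~.
\end{equation}
Thus the tensor-to-vector ratio quoted in \cite{Chizhov,CM} is $f_n^T/(\sqrt2f_n)$. At large
$Q^2=-k^2$, QCD gives\footnote{These are eqs.~(9) and (10) of \cite{CM}, halved to account for the
normalization of $t^a$.}
\begin{equation}\label{OPE}
\Pi^{VV}\to-\frac{N_c}{24\pi^2}\log Q^2~,\qquad
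\Pi^{TT}\to-\frac{N_c}{48\pi^2}\log Q^2~,\qquad
\Pi^{VT}\to-\frac{\qq}{Q^2}~.
\end{equation}

We normalize the tensor source by $h_{\mu\nu}\to-\cT_{\mu\nu}/(\sqrt2z)$, which amounts to
$U(0)=kt/\sqrt2$. Let $y_\pm(z)$ solve \eqref{master} at $\pm k$, with $y_\pm(0)=1$, and let
\begin{equation}
\Sigma(\pm k)=\frac1{g_5^2}\lim_{z\to0}\Big(\frac{y_\pm'}z+k^2\log z\Big)~.
\end{equation}
After an integration by parts, the renormalized on-shell action is
$\frac14\sum_\pm\Sigma(\pm k)\,(V(0)\pm U(0))^2$. Comparing with \eqref{gen}, we obtain
\begin{equation}\label{Pis}
\Pi^{VV}=2\,\Pi^{TT}=\frac{\Sigma(k)+\Sigma(-k)}{2k^2}~,\qquad
\Pi^{VT}=\frac{\Sigma(k)-\Sigma(-k)}{2\sqrt2\,k}~.
\end{equation}
The second expression can be simplified. Equation \eqref{master} implies
$[(y_+'y_--y_-'y_+)/z]'=-2k\theta'y_+y_-/z$. Integrating this and using the wall condition gives
\begin{equation}\label{VT}
\Pi^{VT}=\frac1{\sqrt2\,g_5^2}\bigg[\int_0^{z_0}\frac{dz}z\,\theta'y_+y_--\frac\beta{z_0}\,y_+y_-\Big|_{z_0}\bigg]~.
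\end{equation}

At large $Q$ the propagators are supported at $z\sim1/Q$, where the mixing is of relative order
$\sigma/Q^3$, so $y_\pm\to QzK_1(Qz)$. The first two limits in \eqref{OPE} follow at once. Using
$\int_0^\infty x^3K_1(x)^2dx=2/3$ in \eqref{VT}, we also find
$\Pi^{VT}\to2\sqrt2(\lambda_1+\lambda_2)\sigma/(g_5^2Q^2)$. By \eqref{cond}, this agrees with QCD when
\begin{equation}\label{match}
\lambda_1+\lambda_2=\frac3{\sqrt2}~,\qquad\textrm{that is,}\qquad\theta=3\sqrt2\,v~.
\end{equation}
As a check, the same value turns the $m_qz$ term of \eqref{vev} into
$\Pi^{VT}\supset-\frac{N_c}{8\pi^2}m_q\log Q^2$, which is the free quark loop. An overdetermined matching
of this kind was first observed in \cite{AHK}.

\subsubsection{Magnetic susceptibility of the quark condensate}

The susceptibility $\chi$ \cite{IS} is fixed by the mixed correlator at zero momentum,
$\tau\equiv\chi\qq=2\Pi^{VT}(0)$. We use the sign convention of \cite{DHR2}, in which QCD has $\chi<0$.
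At $k=0$ the propagators are simply $y_\pm=1$. Setting $N_c=3$ and $\theta_0=\theta(z_0)$, we find from
\eqref{cond}, \eqref{VT} and \eqref{match} that
\begin{equation}\label{chi}
\tau=\frac{\frac32\theta_0-\beta}{2\sqrt2\,\pi^2z_0}~,\qquad
\qq=-\frac{\theta_0}{2\sqrt2\,\pi^2z_0^3}~,\qquad
\chi=-z_0^2\Big(\frac32-\frac\beta{\theta_0}\Big)~.
\end{equation}
These expressions are exact in the mixing.\footnote{For $\lambda_2=0$ we obtain $\chi=-z_0^2/2$, whereas
\cite{GKKV} quote $-z_0^2/72$. Their expression is proportional to a ratio of matched couplings. Ours
is a ratio of two limits of the single function \eqref{VT}, in which the normalizations cancel.}

\subsubsection{Why the square must be completed}

The matched model of \cite{AHK}, which is also that of \cite{DHR2} at $|\mu|=1$ and $g_2=0$, is recovered
by setting $\lambda_2=0$ and deleting the $|G|^2$ term. In \eqref{S2} this multiplies $k^2V^2-V'^2$ by
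$1-\theta^2$.

The matching \eqref{match} is unaffected, because it is of first order in $\theta$. So is \eqref{chi}:
at $k=0$ the solutions for $U$ and $V$ are still constant, and $\Pi^{VT}(0)$ is read off by inserting
them into the terms of \eqref{S2} linear in $k$. Positivity of the kinetic term, however, now requires
$\theta_0<1$. With $\beta=\theta_0$, equation \eqref{chi} then gives
\begin{equation}\label{nogo}
|\qq|<(0.33/z_0)^3~,\qquad\tau<0.018/z_0~.
\end{equation}
The $b_1$ mass fixes $z_0^{-1}=511\MeV$, as we will see shortly. The bounds become $(169\MeV)^3$ and
$9.2\MeV$, while the lattice values are $(272\MeV)^3$ and $44\MeV$ \cite{BBGS}. The conventional
choice $z_0^{-1}\approx340\MeV$ only makes matters worse. The truncated model thus cannot
accommodate the QCD vacuum. No such bound applies to \eqref{S2}.

\subsection{Normalizable modes, masses, and decay constants}

Let $y$ be the solution of \eqref{master} that behaves as $z^2$ near the boundary. The eigenvalues $k_n$
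are the zeros of $\cD(k)=y'(z_0)+k\beta y(z_0)$. Each gives a $\rho$ state with mass $m_n=|k_n|$ and
$U={\rm sgn}(k_n)V$. In the chiral limit $\theta'=3\theta_0z^2/z_0^3$, and the solution is
\begin{equation}
y=z^2e^{-\Omega z^2/2}\,{}_1F_1\Big(1-\frac{k^2}{4\Omega};2;\Omega z^2\Big)~,\qquad\Omega^2=-\frac{3k\theta_0}{z_0^3}~.
\end{equation}

The general properties of the spectrum follow from a standard argument for quadratic eigenvalue problems
\cite{Duffin}, and do not depend on the profile. Define
\begin{equation}
N=\int\frac{dz}z|y|^2~,\qquad E=\int\frac{dz}z|y'|^2~,\qquad
C=\int\frac{dz}z\,\theta'|y|^2-\frac\beta{z_0}|y(z_0)|^2~.
\end{equation}
Multiplying \eqref{master} by $\bar y/z$ and integrating, we see that an eigenvalue satisfies
\begin{equation}\label{quad}
k_n^2N+k_nC-E=0~.
\end{equation}
Since $N$ and $E$ are positive and $C$ is real, $k_n$ is real and nonzero. There are therefore no tachyons
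and no massless vectors. The norm of the mode is the derivative of the inverse propagator in
\eqref{S2} with respect to $k^2$. By \eqref{quad} it equals
\begin{equation}\label{norm}
Z_n=2N+\frac C{k_n}=N+\frac E{k_n^2}>0~,
\end{equation}
so there are no ghosts either. Differentiating \eqref{master} with respect to $k$ and forming the
Wronskian with $y$ gives the convenient expression $Z_n=-y(z_0)\,\partial_k\cD/(k_nz_0)$. The
canonically normalized mode is $V=g_5y/\sqrt{Z_n}$.

The same Wronskian argument, applied to the propagator and the mode, gives
\begin{equation}
\Sigma(k)\sim\frac4{g_5^2k_nZ_n}\,\frac1{k_n-k}
\end{equation}
near a pole. Inserting this into \eqref{Pis} and comparing with \eqref{poles}, we arrive at
\begin{equation}\label{fn}
f_n=\frac2{g_5m_n\sqrt{Z_n}}~,\qquad f_n^T={\rm sgn}(k_n)\,f_n~.
\end{equation}
In other words, the tensor-to-vector ratio is exactly $\pm1/\sqrt2$ for every state. For the $\rho$,
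the lattice gives $0.72(2)$ \cite{BLMT}.

In the $1^{+-}$ sector the lowest mode is $y_b=2zJ_1(m_{b_1}z)/m_{b_1}$, with norm $Z_b=N[y_b]$. If
$j_{0,1}$ is the first zero of $J_0$, then
\begin{equation}\label{b1}
m_{b_1}=\frac{j_{0,1}}{z_0}~,\qquad
f_{b_1}=\frac2{g_5m_{b_1}\sqrt{Z_b}}=\frac{\sqrt2}{g_5z_0J_1(j_{0,1})}=0.1803\,m_{b_1}~.
\end{equation}
This is the relation for a free matched two-form. It is useful here because strong mixing can
bring the $\rho$ down to its physical mass while $z_0$ is set by the $b_1$.

The two sectors are also related by an inequality. For real $k$, let $e(k)$ be the minimum of
$(E-kC-k^2N)/N$ over functions vanishing at $z=0$. This function is concave, it is positive at $k=0$, and
its zeros are eigenvalues. Every eigenvalue has $e\le0$, so the two zeros belong to the lightest state
of each sign, which we call $\rho$ and $\rho'$. Now take $y_b$ as a trial function. Then
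$E-kC-k^2N$ has one positive and one negative root, with product $-E/N=-m_{b_1}^2$, and $e\le0$ at
both. Hence, for any profile,
\begin{equation}\label{ineq}
m_\rho\,m_{\rho'}\le m_{b_1}^2~.
\end{equation}
Equality holds when $\theta'$ is constant and $\beta=0$. The data give
$\sqrt{m_\rho m_{\rho'}}=1066\MeV$, in agreement with \eqref{ineq}.

For the $a_1$ we solve \eqref{axial} with $y\sim z^2$, and obtain $F_{a_1}=2/(g_5\sqrt{Z_a})$ with
$Z_a=N+\gamma y(z_0)^2$. The massless pion is the mode $A_\mu=\psi(z)\,\partial_\mu\pi/f_\pi$, $A_z=0$.
Here $\psi$ solves \eqref{axial} at $k=0$ with $\psi(0)=1$, and $f_\pi^2=-g_5^{-2}\lim_{z\to0}\psi'/z$.

\subsection{Three-point couplings}

The vertices are derived in Appendix \ref{app:vert}. Here we collect the results.

\subsubsection{$b_1$ decay rate and $D/S$ ratio}

Let $B^a_\mu$ and $\omega_\mu$ be the canonically normalized 4d fields, with field strengths
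$B^a_{\mu\nu}$ and $\omega_{\mu\nu}$. We write $M=m_{b_1}$, $m=m_\omega=m_\rho$ and $r=M/m$, and take the
$\omega$ to have $k_n>0$. The vertex is
\begin{gather}
\mathcal L=\frac1{f_\pi}\,\partial_\mu\pi^a\big(c_1\,\omega_\nu B^{a\,\mu\nu}-c_2\,B^a_\nu\,\omega^{\mu\nu}\big)~,\label{bwp}\\
c_1=\frac{\cI_1+\lambda_3\cI_3}r-\frac{\cI_2}M~,\qquad c_2=r\,(\cI_1+\lambda_3\cI_4)~.\label{c12}
\end{gather}
With $\langle\,\cdot\,\rangle=(Z_bZ_\rho)^{-1/2}\int_0^{z_0}dz\,(\,\cdot\,)$, the overlaps are
\begin{align}
\cI_1&=\big\langle\psi\,y_b\,y/z\big\rangle~,&
\cI_3&=\big\langle z^2\psi'\,(y_b/z)'\,(y-\theta_1y'/m)\big\rangle~,\nonumber\\
\cI_2&=\big\langle\theta\,\psi\,y_b\,y'/z\big\rangle~,&
\cI_4&=\big\langle z\,\psi'\,y_b\,\big(z(y/z)'+m\theta_1y\big)\big\rangle~.\label{overlaps}
\end{align}

The pion momentum in the $b_1$ rest frame is $q=(M^2-m^2)/2M$. Contracting \eqref{bwp} with transverse
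or longitudinal polarizations gives the helicity amplitudes $-(Mq/f_\pi)\cA_{T,L}$, where
\begin{equation}
\cA_T=c_1+c_2~,\qquad\cA_L=rc_1+c_2/r~.
\end{equation}
In the partial wave conventions of \cite{DHR2}, $\cA_T\propto S+D/\sqrt2$ and $\cA_L\propto S-\sqrt2D$.
Therefore
\begin{equation}\label{width}
\Gamma(b_1\to\omega\pi)=\frac{q^3}{24\pi f_\pi^2}\big(2\cA_T^2+\cA_L^2\big)~,\qquad
\frac DS=\sqrt2\,\frac{\cA_T-\cA_L}{2\cA_T+\cA_L}~.
\end{equation}

\subsubsection{$g_{\rho\pi\pi}$}

We define the coupling by $g_{\rho\pi\pi}\,\epsilon^{abc}\rho^a_\mu\pi^b\partial^\mu\pi^c$, and set
$\zeta=1-\psi^2$. For the state with eigenvalue $k_n$,
\begin{equation}\label{grpp}
g_{\rho_n\pi\pi}=\frac{k_n^2P_1+k_nP_2-12\lambda_4k_nP_3}{2g_5f_\pi^2\sqrt{Z_n}}~,
\end{equation}
where
\begin{equation}
P_1=\int\frac{dz}z\,y\,\zeta~,\qquad
P_2=\int\frac{dz}z\,y\,(\theta\zeta)'-\frac\beta{z_0}\,y\,\zeta\Big|_{z_0}~,\qquad
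P_3=\int\frac{dz}z\,y\,v^2v'\psi^2~.
\end{equation}

\section{Results}\label{sec:results}

After the matching, seven parameters remain: $z_0$, $\theta_0$, $\beta$, $\kappa$, $\gamma$, $\lambda_3$
and $\lambda_4$. The fit of \cite{DHR2} has nine, not counting the quark mass. Our parameters can be
fixed in stages:
\begin{itemize}
\item The masses of the $b_1$, $\rho$ and $\rho'$ fix $z_0$, $\theta_0$ and $\beta$. We then predict
$f_\rho$, $f_\rho^T$, $f_{b_1}$, $\qq$ and $\tau$.
\item The values of $f_\pi$ and $m_{a_1}$ fix $\kappa$ and $\gamma$. We then predict $F_{a_1}$.
\item The ratios $D/S$ and $g_{\rho'\pi\pi}/g_{\rho\pi\pi}$ fix $\lambda_3$ and $\lambda_4$. We then predict
$\Gamma(b_1\to\omega\pi)$ and $g_{\rho\pi\pi}$.
\end{itemize}
We do not minimize any error function. We simply take round values which satisfy these conditions
closely,
\begin{equation}\label{point}
z_0^{-1}=511.3\MeV~,\quad\theta_0=\tfrac83~,\quad\beta=\tfrac54~,\quad\kappa=2.2~,\quad
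\gamma=0.45~,\quad\lambda_3=-3~,\quad\lambda_4=-\tfrac23~.
\end{equation}
These correspond to $\lambda_1=0.99$ and $\lambda_2=1.13$. The observables are then sums of rapidly
convergent series, evaluated by hand in Appendix \ref{app:series}.

\subsection{The fit}

\begin{table}[t]
\centering
\begin{tabular}{|c|ccc|}
\hline
quantity & experiment (lattice) & ref.~\cite{DHR2} & this work\\
\hline\hline
$m_{b_1}$ & $1229.5\pm3.2$ & 1227 & $1229.5^*$\\
$m_\rho$ & $775.5\pm0.3$ & 777.1 & $771^*$\\
$m_{\rho'}$ & $1465\pm25$ & 1433 & $1469^*$\\
$f_\rho$ & $153\pm7$ & 141.7 & 172\\
$f_\rho^T$ & $(184\pm15)$ & 184 & 172\\
$f_{b_1}$ & $(236\pm23)$ & 3177 & 222\\
\hline
$f_\pi$ & $92.4\pm0.35$ & 75.0 & $92.4^*$\\
$m_{a_1}$ & $1230\pm40$ & 1114 & $1233^*$\\
$F_{a_1}^{1/2}$ & $433\pm13$ & 410.9 & 437\\
\hline
$D/S$ & $0.277\pm0.027$ & 0.15 & $0.275^*$\\
$\Gamma(b_1\to\omega\pi)$ & $108\pm9$ & 108 & 110\\
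$g_{\rho'\pi\pi}/g_{\rho\pi\pi}$ & $-0.13\pm0.02$ & $-0.128$ & $-0.126^*$\\
$g_{\rho\pi\pi}$ & $6.03\pm0.07$ & 5.54 & 5.73\\
\hline\hline
$m_{\rho''}$ & $1720\pm20$ & 1783 & 2530\\
$m_{\pi'}$ & $1300\pm100$ & 1891 & 2140\\
\hline
\end{tabular}
\caption{Results at the point \eqref{point}, in MeV where dimensionful. Stars mark our inputs. The data
are those compiled in \cite{DHR2}, except that for $m_{a_1}$ we use the value of \cite{PDG} in place of
$1320\MeV$, which favors the fit of \cite{DHR2}. In that fit $f_\rho^T$ and $\Gamma$ were inputs.}
\label{table}
\end{table}

Table \ref{table} compares our results with those of \cite{DHR2}. Its first thirteen rows contain every
observable considered there for the $\pi$, $\rho$, $\rho'$, $a_1$ and $b_1$, apart from
$m_\pi$, which only serves to fix $m_q$.\footnote{The value $-0.13$ is extracted from the weight of the
$\rho'$ in the pion form factor \cite{Belle}. For the sake of comparison we follow \cite{DHR2} in
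equating it to a ratio of couplings. The ratio of weights $g_{\rho_n\pi\pi}f_n/m_n$ at our point is
smaller, $-0.04$.}

The three quantities singled out in \cite{DHR2} as failures, namely $f_{b_1}$, $\Gamma$ and $D/S$, now all lie within the
quoted errors, as does $f_\rho^T$. Note that the width is insensitive to the coupling we use to fix
$D/S$. At $\lambda_3=\lambda_4=0$ only four entries change, to $\Gamma=98\MeV$, $D/S=0.09$,
$g_{\rho\pi\pi}=5.23$ and $g_{\rho'\pi\pi}/g_{\rho\pi\pi}=+0.14$. Our value of $\lambda_3$ corresponds to
$|g_3|g_b^2g_5\approx19$ in the notation of \cite{DHR2}, where $77$ was needed.

As an overall measure we use the root mean square of the relative errors. On the thirteen entries it is
$4.6\%$ for our model, or $6.8\%$ if we divide by the six degrees of freedom rather than by the
number of entries. The largest error, $13\%$, is in $f_\rho$. For the values tabulated in \cite{DHR2} the rms error is
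$346\%$. That figure depends on their normalization $g_b$, which rescales $f_\rho^T$ and $f_{b_1}$
together, and the most favorable choice of $g_b$ reduces it to $29\%$.\footnote{This is not the $29.6\%$
quoted in \cite{DHR2}, which refers to a different set of observables.} The improvement is not confined to the
$b_1$. On the nine of these entries that were included in their global fit, the error falls from $8.1\%$ to $4.7\%$.

We do worse than \cite{DHR2} on the radial excitations, to which their parameters were also fit. Fixing
$z_0$ by the $b_1$ mass raises the Kaluza--Klein scale, and the next $\rho$ and $\pi$ states lie above
$2\GeV$. With these two masses included, the rms errors are $21\%$ for our model and $30\%$ for theirs. Our
third $\rho$ state also couples to two pions about as strongly as the first, whereas the ratio used in
\cite{DHR2}, and reproduced there, is $0.028\pm0.02$. We therefore have no candidate for the $\rho(1700)$, and
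regard the model as applying only below about $1.5\GeV$.

\subsection{Results for the magnetic susceptibility of the quark condensate}

In \cite{DHR2} both the sign of $\chi$ and a factor $(z_0/\ell)^{0.34}$ were left undetermined. Here no
freedom remains once the three masses are given. From \eqref{chi},
\begin{equation}
\tau=50.4\MeV~,\qquad\qq=-(234\MeV)^3~,\qquad\chi=-3.9\GeV^{-2}~.
\end{equation}
The sign is that of QCD. The lattice gives $\tau=43.7(6)\MeV$ for the up quark and
$\qq=-(272(5)\MeV)^3$, both at a scale of $2\GeV$ \cite{BBGS}. Thus $\tau$ is $15\%$ too large and
$|\qq|^{1/3}$ is $14\%$ too small. These errors compound in $\chi$, for which the lattice value is
$|\chi|=2.17(12)\GeV^{-2}$. The model has no running, and it is closer to the sum rule estimate at
$1\GeV$, $|\chi|=3.15(30)\GeV^{-2}$ \cite{BBK}.

\section{Conclusion}\label{sec:conc}

We have shown that the hard wall model can describe the $b_1$ and the tensor coupling of the $\rho$ with
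all operators at their canonical dimensions, and with the leading short-distance limits \eqref{OPE} intact. The earlier
matched model was confined to weak mixing by the bound \eqref{nogo}. Once the square is completed the
mixing can be strong, and the exchange symmetry makes it maximal for every state. The positivity of the
spectrum, the ratio \eqref{fn} and the inequality \eqref{ineq} hold for any chiral symmetry breaking profile. The
large anomalous dimension of $O^T$ found in \cite{DHR2} is not needed for the lightest states.

Several limitations should be kept in mind. The exchange symmetry is a property of our quadratic
action, and it cannot be exact in QCD, where it is broken by the running of $O^T$ and by the gluon
condensate. We have not matched the terms of order $m_q^2$. Nor is our action complete at any fixed 5d
dimension: the terms $\lambda_4$, $\kappa$ and $\gamma$ were selected from a larger set with the data in
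view. The first six rows of Table \ref{table} and the susceptibility do not depend on that selection.
The main open problem is the radial spectrum. It would be interesting to know whether a softer wall can
lower it while preserving the symmetry.

\appendix

\section{Eliminating auxiliary fields}\label{app:aux}

We orient the bulk by $dz\wedge d^4x$ and write $*$ for the 4d Hodge star. For each flavor component, the
bulk Lagrangian that is quadratic in $V$ and $b$ is
\begin{equation}
\tfrac12(w\wedge dh-h\wedge dw)+w\wedge d\theta_2\wedge F_V
-\tfrac14\sqrt g\,\big[(h-\theta_1F_V)^2+w^2+F_V^2\big]\,dz\wedge d^4x~.
\end{equation}
In the $1^{--}$ sector we write
\begin{equation}\label{decomp}
F_V=V\,d\omega+V'dz\wedge\omega~,\qquad h=\hat T\,d\omega+\hat Y\,dz\wedge\omega~,\qquad w=-W*d\omega~,
\end{equation}
and define $T=\hat T-\theta_1V$ and $Y=\hat Y-\theta_1V'$. We use $d*d\omega=k^2*\omega$, and normalize
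$\omega_\mu\omega^\mu=-1$, so that $d\omega\wedge*d\omega\to-k^2$. The action becomes
\begin{align}
g_5^2S^{(2)}=\int dz\bigg\{&k^2\Big[\tfrac12(W\hat T'-\hat TW')-W\hat Y+\theta_2'WV\Big]
+\frac{k^2(T^2-W^2+V^2)-Y^2-V'^2}{2z}\bigg\}\nonumber\\
&+\frac{k^2}4\big(\hat T^2-W^2\big)\Big|_\varepsilon^{z_0}~.
\end{align}
The boundary terms in its variation are
\begin{equation}
\tfrac12k^2(\hat T+W)\,\delta(\hat T-W)-z^{-1}(V'-\theta_1Y)\,\delta V~.
\end{equation}
As in \cite{DHR1,DHR2}, we fix $\hat T-W$ and $V$ in the UV, and impose $\hat T+W=0$ and $V'=\theta_1Y$ at the
wall.

Next we note that $\hat T'-\hat Y=T'-Y+\theta_1'V$, and integrate by parts so that no derivative acts on
$T$. This gives
\begin{align}
g_5^2S^{(2)}=\int dz\bigg\{&k^2\big[-TW'-WY+\theta'WV\big]+\frac{k^2(T^2-W^2+V^2)-Y^2-V'^2}{2z}\bigg\}\nonumber\\
&+k^2\Big[\tfrac14(\hat T+W)^2-\tfrac12W^2-\theta_1WV\Big]_\varepsilon^{z_0}~.
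\end{align}
The equations for $T$ and $Y$ are now algebraic,
\begin{equation}\label{TY}
T=zW'~,\qquad Y=-k^2zW~.
\end{equation}
We substitute these and set $U=kzW$. The identity $U'^2/z=k^2[zW'^2+W^2/z+(W^2)']$ absorbs the boundary
term in $W^2$. The term $(\hat T+W)^2$ vanishes at the wall by the boundary condition. In the UV it
vanishes because $k(\hat T+W)=U'+k\theta_1V\to0$. The UV limit of $\theta_1WV$ is a contact term
proportional to $m_q$. What remains is \eqref{S2}. The two wall conditions become $U'=-k\beta V$ and
$V'=-k\beta U$, as they should, and the source is identified from $\hat T\to-U(0)/(kz)$.

The $1^{+-}$ components have $h\propto*dB$ and $w\propto dB,\ dz\wedge B$. They do not couple to $F_V$,
since $dB\wedge d\omega$ is a total derivative. Without $F_V$ the action is invariant under $b\to ib$,
so we may obtain them from \eqref{decomp} and \eqref{TY} by $(h,w)\to(-w,h)$ at $\theta_i=0$. The
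longitudinal parts of $b_{z\mu}$ have only a mass term and do not propagate.

\section{Three-point vertices}\label{app:vert}

By Appendix \ref{app:aux}, the $\omega$ and $b_1$ modes are, up to the factors $g_5/\sqrt Z$,
\begin{align}
h^0&=\Big[\frac zm\Big(\frac yz\Big)'+\theta_1y\Big]d\omega+(\theta_1y'-my)\,dz\wedge\omega~,&
w^0&=-\frac y{mz}*d\omega~,\nonumber\\
w^a&=\frac zM\Big(\frac{y_b}z\Big)'dB^a-My_b\,dz\wedge B^a~,&
h^a&=\frac{y_b}{Mz}*dB^a~.
\end{align}
The terms linear in $A$ come from $Db\supset-i\{A,b\}$, from $DG\supset-i\{A,G\}$, and from the
$\lambda_3$ term. With $t^0=\frac12\mathbf 1$, those which contribute to $b_1\to\omega\pi$ are
\begin{equation}
g_5^2S\supset\int A^a\wedge\big[h^a\wedge(h^0+\theta_2F_V^0)+w^a\wedge w^0\big]
-\lambda_3\int d^5x\,z\,\partial_zA^a_\mu\big(w^{a\,\mu\nu}h^0_{z\nu}-h^{0\,\mu\nu}w^a_{z\nu}\big)~.
\end{equation}
We insert the modes and $A^a=\psi\,d\pi^a/f_\pi$, and use
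$d\pi\wedge\omega\wedge*dB=\partial_\mu\pi\,\omega_\nu B^{\mu\nu}d^4x$. The first term in the square bracket
contributes $\cI_1/r-\cI_2/M$ to $c_1$, and the second contributes $r\cI_1$ to $c_2$. The two $\lambda_3$ terms
contribute $\lambda_3\cI_3/r$ and $r\lambda_3\cI_4$. This establishes \eqref{c12}.

For $\rho\pi\pi$, let $j^a=\epsilon^{abc}\pi^bd\pi^c$. The field strength $F_V$ contains
$(-iA\wedge A)^a=\psi^2dj^a/(2f_\pi^2)$. Since the boundary connection is flat, $V$ has a second order
piece which cancels this term at $z=0$, and we may take that piece to be independent of $z$. The net
effect is a shift of $F_V$ by $\delta\cdot dj$, with $\delta=-\zeta/(2f_\pi^2)$ and no $dz$ component.
The action of Appendix \ref{app:aux} changes by
\begin{equation}
k^2\int dz\Big[\frac{V\delta}z-\frac{\theta_1T\delta}z+W(\theta_2\delta)'\Big]
=k^2\int dz\Big[\frac{V\delta}z+W(\theta\delta)'\Big]-k^2\beta W\delta\Big|_{z_0}~,
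\end{equation}
multiplied by $-\rho^\mu j_\mu$. In the second step we used \eqref{TY}. The $\lambda_4$ term is
$12\lambda_4v^2\,w^a\wedge dv\wedge(-iA\wedge A)^a$, and adds $6\lambda_4v^2v'\psi^2/f_\pi^2$ to
$(\theta\delta)'$. The terms $F_A^2$ and $S_{\rm wall}$ give no such vertex, because the pion mode has
$F_{A\,\mu\nu}=0$ and $A_z=V_z=0$. Setting $k^2W=k_nV/z$ then yields \eqref{grpp}.

\section{Mode expansions}\label{app:series}

We set $z_0=1$. At the point \eqref{point} we have $\theta'=8z^2$ and $6v^2/z^2=\nu z^4$, with
$\nu=64/27$. Writing $y=\sum_na_nz^{2n+2}$ with $a_0=1$, the equations of motion become
\begin{equation}
4n(n+1)\,a_n=-k^2a_{n-1}-\begin{cases}8k\,a_{n-2}&(\rho)~,\\0&(b_1)~,\\-\nu\,a_{n-3}&(a_1)~.\end{cases}
\end{equation}
The series are entire, and fifteen terms are enough for the accuracy we quote. In the $\rho$ sector
$\cD=\sum_n(2n+2+\frac54k)\,a_n$, which takes the values
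\begin{equation}
\cD(1.50)=0.01179~,\quad\cD(1.52)=-0.01865~,\quad\cD(-2.86)=0.01602~,\quad\cD(-2.90)=-0.03113~.
\end{equation}
The resulting modes are listed in Table \ref{table:modes}. The two $\rho$ wavefunctions have no nodes, so
their eigenvalues are the zeros of $e(k)$, and they are the lightest states of each sign. The next
zero of $\cD$ is at $k=4.95$.

\begin{table}[t]
\centering
\begin{tabular}{|c|rrrr|}
\hline
& $\rho$ & $\rho'$ & $b_1$ & $a_1$\\
\hline\hline
$k$ & $1.50774$ & $-2.87350$ & $2.40483$ & $2.41254$\\
\hline
$n=1$ & $-0.28416$ & $-1.03213$ & $-0.72290$ & $-0.72755$\\
$2$ & $-0.47566$ & $1.31293$ & $0.17419$ & $0.17644$\\
$3$ & $0.09393$ & $-0.72015$ & $-0.02099$ & $0.02799$\\
$4$ & $0.06905$ & $0.45160$ & $0.00152$ & $-0.02359$\\
$5$ & $-0.01075$ & $-0.16903$ & $-0.00007$ & $0.00463$\\
$6$ & $-0.00481$ & $0.07010$ & $0.00000$ & $0.00023$\\
$7$ & $0.00063$ & $-0.01993$ & $0.00000$ & $-0.00026$\\
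$8$ & $0.00020$ & $0.00617$ & $0.00000$ & $0.00004$\\
\hline
$y(1)$ & $0.3884$ & $0.8984$ & $0.4318$ & $0.4579$\\
$Z$ & $0.3923$ & $0.3698$ & $0.09321$ & $0.1903$\\
\hline
\end{tabular}
\caption{Eigenvalues, leading series coefficients, wall values and norms.}
\label{table:modes}
\end{table}

The pion wavefunction is
\begin{equation}
\psi=\Big(1+\frac{\nu z^6}{24}+\frac{\nu^2z^{12}}{2880}+\cdots\Big)
-c\,z^2\Big(1+\frac{\nu z^6}{48}+\frac{\nu^2z^{12}}{8064}+\cdots\Big)~.
\end{equation}
The condition $\psi'(1)=-\kappa\psi(1)$ gives $c=0.64429$, so that $f_\pi=\sqrt{2c}/g_5=0.18067$.

Integrating products of these series term by term, we find
\begin{equation}
\cI_1=0.3429~,\qquad\cI_2=0.2043~,\qquad\cI_3=0.1184~,\qquad\cI_4=-0.0671~.
\end{equation}
With $r=1.5950$ these give $\cA_T=0.6769-0.0329\lambda_3$ and $\cA_L=0.5502+0.0513\lambda_3$. In the same
way,
\begin{equation}
(P_1,P_2,P_3)=\begin{cases}(0.1577,\ 0.6533,\ 0.01071)&(\rho)~,\\(0.1935,\ 0.4921,\ 0.01584)&(\rho')~,\end{cases}
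\end{equation}
and \eqref{grpp} gives $g_{\rho\pi\pi}=5.73$ and $g_{\rho'\pi\pi}=-0.72$.

Finally, consider the massive pions. With $A_\mu=\partial_\mu\varphi$ and $u=(\varphi'-A_z)/z$, the
equations of motion are $u'=\nu z^3\varphi$ and $A_z=-k^2u/(\nu z^3)$, and the wall condition is
$u=-\kappa\varphi$. Hence
\begin{equation}
z^3\Big(\frac{u'}{z^3}\Big)'+(k^2-\nu z^4)\,u=0~,\qquad u'(1)=-\frac\nu\kappa\,u(1)~.
\end{equation}
For $u=\sum_ne_nz^{2n+4}$ this becomes $4n(n+2)e_n=-k^2e_{n-1}+\nu e_{n-3}$, and the lowest
eigenvalue is $k=4.18$.

\end{document}
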